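\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Classification of the Infinite $D$-Series of $R_N(3)$-Functions\\
for the Sixth Painlev\'e Equation and the Garnier Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kitaev proved that the rational functions which produce algebraic solutions of the sixth Painlev\'e equation by $RS$-transformations have one of eight divisor types. Six of these types give infinite series of functions. We classify the infinite series, for the sixth Painlev\'e equation and for all Garnier systems: we decide which generic ramification types exist and determine their irreducible families.
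\end{abstract}

\section{Introduction}

An $RS$-transformation pulls a hypergeometric equation back by a rational function and removes the apparent singularities by Schlesinger transformations. If $N$ singular points survive and the function has $N-3$ movable critical values, the result is an algebraic solution of the sixth Painlev\'e equation ($N=4$) or of a Garnier system ($N>4$); see \cite{AK,K1,Do,Di}. The hard part of the method is to find the rational functions.

Kitaev \cite[Theorem 2.1]{K} attached to each of these functions its divisor type, or $D$-type, and showed that for $N=4$ it is one of
\[
\langle2,2,m\rangle,\ \langle2,3,3\rangle,\ \langle2,3,4\rangle,\ \langle2,3,5\rangle;\qquad
\langle2,3,6\rangle,\ \langle2,4,4\rangle;\qquad \langle2,3,7\rangle,\ \langle2,3,8\rangle .
\]
The first four types are spherical, the next two Euclidean, and the last two hyperbolic. He classified the functions of the hyperbolic types and postponed the description of the other six series, which are infinite. Diarra \cite{Di} extended the hyperbolic classification to all $N$. The tables of van Hoeij and Kunwar \cite{HK} also concern hyperbolic types.

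As far as we know, the infinite series have not been classified, even for $N=4$. By Klein's theorem \cite{Kl}, every second-order Fuchsian equation with finite monodromy is a pull-back of spherical type. Boalch \cite{B1,B2} listed the corresponding solutions for $N=4$ and the three polyhedral groups, and Vid\=unas and Kitaev \cite{VK} computed a number of the coverings. For general $N$, the orbits of the full braid group on monodromy tuples are known for dihedral groups \cite{CLP}, for $A_5$ \cite{JMS}, and for certain tuples in $A_4$ and $S_4$ \cite{Fr,Fi}. Finite orbits of affine tuples were classified by Cousin and Moussard \cite{CM}. Existence questions for related coverings with three critical values are studied in \cite{PP,AdK}.

Our main theorem, stated in Section~\ref{sec:main}, classifies the six infinite series for every $N\ge4$. In the Euclidean case (Section~\ref{sec:E}) all numerically possible types exist, and the functions are counted by five explicit divisor sums. The number of families of one type is unbounded. In the spherical case (Sections~\ref{sec:S} and~\ref{sec:B}) every type outside an explicit list has exactly one family with full monodromy group. All other functions are compositions involving such families or are given by an elementary formula. Infinitely many numerically possible spherical types do not exist, and we list all of them that have $N-3$ movable critical values. The method also proves the uniqueness conjecture of Adrianov and Kreines \cite{AdK}.

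The spherical case requires the orbits of the \emph{pure} braid group on tuples in the \emph{binary} polyhedral groups, which we determine for all $N$. For the icosahedral group we start from the theorem of James, Magaard and Shpectorov \cite{JMS}. The sign used throughout is the lift invariant of Fried and Serre \cite{Fr}, and merging adjacent entries of a tuple is a standard device of this literature.

\section{Types and Families of Rational Functions}\label{sec:main}

Fix a $D$-type $\langle m_0,m_1,m_\infty\rangle$, where $2\le m_0\le m_1\le m_\infty$, and put
\[
\chi=\frac1{m_0}+\frac1{m_1}+\frac1{m_\infty}-1 .
\]
Let $f$ be a rational function of degree $n$ with multiplicity $e(x)$ at $x$. The \emph{exponent} $\theta(x)$ is $e(x)/m_k$ if $f(x)=k\in\{0,1,\infty\}$, and $e(x)$ otherwise. A point is \emph{apparent} if its exponent is an integer. We number the nonapparent points $t_1,\dots,t_N$ and write $k_i=f(t_i)$, $e_i=e(t_i)$, $\theta_i=\theta(t_i)$. The \emph{type} of $f$ is $\tau=(n;k_1,e_1;\dots;k_N,e_N)$.

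The \emph{excess} $b$ is the sum of $\theta(x)-1$ over all apparent points. Put $a_k=(n-\sum_{k_i=k}e_i)/m_k$. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:master}
b=a_0+a_1+a_\infty+N-n-2=n\chi-\sum\theta_i+N-2 .
\end{equation}
A critical value other than $0,1,\infty$ is called \emph{free}. There are at most $b$ of them, and we call $f$ \emph{generic} if there are exactly $b$. In that case they are simple, and the multiplicities over $k$ are the $e_i$ with $k_i=k$ together with $a_k$ copies of $m_k$. These three partitions form the $R$-type of $f$.

A datum $\tau$ is \emph{admissible} if $m_{k_i}\nmid e_i$ for all $i$, the $a_k$ are nonnegative integers, and $b\ge N-3$. It is \emph{minimal} if moreover $b=N-3$. An \emph{$R_N(3)$-function} is a function of admissible type. This includes all functions of \cite{K} with four nonapparent points in our sense. The generic functions of minimal types are those whose free critical points directly solve the Painlev\'e or Garnier equations.

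Let $\F(\tau)$ be the variety of functions of type $\tau$, modulo fractional-linear changes of $x$. It maps to the moduli space $M_{0,N}$ of the points $t=(t_1,\dots,t_N)$. Its irreducible components are the \emph{families} of type $\tau$.

\begin{proposition}\label{prop:dim}
Let $N\ge3$.
\begin{enumerate}
\item Fix $n$ and $r$, and let $t$ be general. The functions of degree at most $n$ with nonapparent points $t$ and at most $r$ free critical values form a set of dimension at most $r-N+3$. It is empty if $r<N-3$.
\item Every family has dimension $b$, and its general member is generic.
\end{enumerate}
\end{proposition}
\begin{proof}
There are finitely many coverings of bounded degree with given critical values. So the functions in (1), with $t$ allowed to vary, form a constructible set of dimension at most $r$. This gives (1).

Let $A_k$ be a binary form with divisor $\sum_{k_i=k}e_it_i$. The functions of type $\tau$ are $f=-A_0P_0^{m_0}/(A_\infty P_\infty^{m_\infty})$, where $P_k$ is a form of degree $a_k$ and
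\[
A_0P_0^{m_0}+A_1P_1^{m_1}+A_\infty P_\infty^{m_\infty}=0 .
\]
The remaining conditions, that the terms are coprime and $P_k(t_i)\ne0$, are open. There are $N-3+\sum(a_k+1)$ unknowns, $n+1$ equations and one scaling. Hence every family has dimension at least $b$. The generic functions form a set of dimension at most $b$, and the others a set of dimension less than $b$.
\end{proof}

Thus the families correspond to the connected components of the Hurwitz space of generic functions. If $\chi<0$, then \eqref{eq:master} gives $n|\chi|<1$ for admissible types. This is the case settled in \cite{Do,K,Di}, and from now on $\chi\ge0$.

For $\chi>0$, let $G\subset SO(3)$ be the finite group whose quotient map $K:\PP\to\PP$ has multiplicity $m_k$ over $k$. The multivalued function $\varphi=K^{-1}\circ f$ has a monodromy group $H\subset G$. We call $f$ \emph{primitive} if $H=G$, and \emph{cyclic} if $H$ is cyclic. Cyclic functions are elementary: in suitable coordinates,
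\begin{equation}\label{eq:cyclic}
\varphi=\rho(x)\prod(x-t_i)^{\pm\theta_i}\qquad\text{with $\rho$ rational.}
\end{equation}

Let $l_i$ be an integer nearest to $\theta_i$ and put $\delta_i=|\theta_i-l_i|$. The \emph{symbol} of $\tau$ is the unordered list $(\delta_1,\dots,\delta_N)^\varepsilon$, where $\varepsilon=(-1)^{N+b+\sum l_i}$. The sign is omitted if some $\delta_i=\frac12$. We call $\tau$ \emph{exceptional} in the following cases.
\begin{description}
\item[$\langle2,2,m\rangle$.] Let $2h$ be the number of $t_i$ over $0$ and $1$, and let $d$ be the g.c.d.\ of $m$ and the $e_i$ with $k_i=\infty$. The cases are: $h=0$; $h=1$ and $d>1$; $d$ is even and these $2h$ points all lie over the same value.
\item[$\langle2,3,3\rangle$.] All $\delta_i$ equal $\frac12$.
\item[$\langle2,3,4\rangle$.] Let $2h$ be the number of odd $e_i$ over $0$ and $\infty$, and let $q$ be the number of $t_i$ over $1$. The cases are: $h=0$; $h=1$ and $q=0$; $N=4$ and all $k_i=0$; the symbol is $(\frac14,\frac14,\frac14,\frac14)^-$.
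\item[$\langle2,3,5\rangle$.] The symbol is $(\frac12,\frac12,\frac12,\frac12)$, $(\frac13,\frac13,\frac13,\frac13)^-$, or one of
\begin{equation}\label{eq:eight}
\begin{array}{llll}
(\frac15,\frac15,\frac15,\frac15)^-,&(\frac15,\frac15,\frac15,\frac13)^-,&(\frac15,\frac15,\frac15,\frac25)^-,&(\frac15,\frac15,\frac15,\frac15,\frac15)^-,\\[4pt]
(\frac25,\frac25,\frac25,\frac25)^-,&(\frac25,\frac25,\frac25,\frac13)^+,&(\frac25,\frac25,\frac25,\frac15)^-,&(\frac25,\frac25,\frac25,\frac25,\frac25)^+.
\end{array}
\end{equation}
\end{description}

\begin{theorem}\label{thm:main}
Let $\tau$ be an admissible type with $N\ge4$.
\begin{enumerate}
\item Let $\chi=0$. Then $\tau$ is minimal, appears in the table below, and is realized. For general $t$ there are exactly $\nu$ functions of degree $n$ with nonapparent points $t_i$ and exponents $\theta_i$. Their families correspond to the orbits on this set of the finite group $W$ defined in Section~\ref{sec:E}.
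\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l|l|r}
D\text{-type}&(\theta_i)&n&\nu&|W|\\\hline
\langle2,4,4\rangle&\frac14(1,1,1,1)&2j&12\sum_{r\mid j,\,2\nmid r}r&4\\
\langle2,3,6\rangle&\frac16(1,1,1,3)&3j&4\sum_{r\mid j,\,2\nmid r}r&12\\
\langle2,3,6\rangle&\frac16(1,1,2,2)&2j&2\sum_{r\mid j,\,3\nmid r}r&6\\
\langle2,3,6\rangle&\frac16(1,1,1,1,2)&2j,\ 3\nmid j-1&\frac32\sum_{r\mid j}r^2\big((\frac{j/r}3)-(\frac r3)\big)&216\\
\langle2,3,6\rangle&\frac16(1,1,1,1,1,1)&6j&40\sum_{r\mid j}r^3&25920
\end{array}
\]
Here $j\ge1$, and $(\frac\cdot3)$ is the Legendre symbol.
\item Let $\chi>0$. If $\tau$ is not exceptional, the primitive functions of type $\tau$ form exactly one family. If $\tau$ is exceptional, there are none.
\item Let $\chi>0$. Two noncyclic functions of type $\tau$ lie in one family if and only if, for suitable branches of $\varphi$, they have the same group $H$ and the same $H$-orbit of $\varphi(t_i)$ for every $i$. Thus every noncyclic family is the composition of the Belyi function $\PP/H\to\PP/G$ with a family from \textup{(2)} for the group $H$.
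\item A minimal type with $\chi>0$ has no cyclic functions. It is not realized exactly in the following cases:
\begin{itemize}
\item the $D$-type is $\langle2,3,4\rangle$, and either $(h,q)=(0,1)$ or the symbol is $(\frac14,\frac14,\frac14,\frac14)^-$;
\item the $D$-type is $\langle2,3,5\rangle$, and the symbol is in \eqref{eq:eight}.
\end{itemize}
\end{enumerate}
\end{theorem}

\section{Classification of the Functions of Euclidean $D$-Types}\label{sec:E}

If $\chi=0$, then \eqref{eq:master} gives $0<\sum\theta_i=N-2-b\le1$. Hence $b=N-3$ and $\sum\theta_i=1$. Since $N\ge4$, the $D$-type $\langle3,3,3\rangle$ is excluded, and the exponents are as in the table.

Put $m=m_\infty$, take all $t_i$ finite, and let $F=\prod(x-t_i)^{m\theta_i}$, a polynomial of degree $m$. Consider the rational elliptic surface
\begin{equation}\label{eq:surface}
\eta^2=\xi^3+F\xi\quad(m=4),\qquad\qquad \eta^2=\xi^3+F\quad(m=6).
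\end{equation}

\begin{proposition}\label{prop:MW}
Fix $n\ge1$ and let $t$ be general. The formula $f=1+\xi^{m/2}/F$ defines an $m$-to-one map from the sections of \eqref{eq:surface} of height $2n/m$ onto the functions of degree $n$ with nonapparent points $t_i$ and exponents $\theta_i$.
\end{proposition}
\begin{proof}
For any nonconstant $f$, the order of $f^{m/2}(f-1)^{m/m_1}$ at $x$ is congruent to $m\theta(x)$ modulo $m$. Hence
\begin{equation}\label{eq:power}
f^{m/2}(f-1)^{m/m_1}F^{m-1}\quad\text{is an $m$-th power}
\end{equation}
if and only if the nonapparent points of $f$ are the $t_i$ and $\theta(t_i)\equiv\theta_i\pmod1$.

For $m=6$, condition \eqref{eq:power} says that $fF=\eta^2$ and $(f-1)F=\xi^3$ are solvable. For $m=4$, it says that $f^2(f-1)F^3=\eta^4$ is solvable, and we put $\xi=\eta^2/(fF)$. In both cases the $m$ solutions are exactly the sections that give $f$.

Since $0<\theta_i<1$, the congruence implies $\theta(t_i)\ge\theta_i$. By Proposition~\ref{prop:dim}(1), a function of degree $n$ with general nonapparent points has excess at least $N-3$. So \eqref{eq:master} forces $\theta(t_i)=\theta_i$.

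Let $\mathcal C$ be the smooth model of $w^m=F$, and let $E$ be the elliptic curve \eqref{eq:surface} with $F=1$. A section $\sigma$ gives a map $\psi=(\xi/w^2,\eta/w^3):\mathcal C\to E$. It is equivariant for the $m$-th roots of unity and induces $f$ on the quotients. Hence $\deg\psi=\deg f$, and the multiple $r\sigma$ gives a function of degree $r^2\deg f$. The height of $\sigma$, which is $\lim r^{-2}\deg\xi(r\sigma)$, therefore equals $2\deg f/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
In the five rows of the table, the reducible fibres of \eqref{eq:surface} are $4\,\mathrm{III}$, $\mathrm I_0^*$, $2\,\mathrm{IV}$, $\mathrm{IV}$, and none. The first surface has the torsion section $(0,0)$. By the table of Oguiso and Shioda \cite{OS}, the Mordell--Weil groups with their height forms are
\[
D_4^*\oplus\Z/2,\qquad D_4^*,\qquad A_2^*\oplus A_2^*,\qquad E_6^*,\qquad E_8 .
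\]
We must count the elements of norm $j$, $j$, $2j/3$, $2j/3$ and $2j$, respectively, and divide by $m$. The classical theta series of these lattices \cite[Chapter 4]{CS} give the column $\nu$. (For $E_6^*$ the series is the unique modular form of weight $3$, level $3$ and character $(\frac\cdot3)$ whose first two coefficients are $1$ and $0$.)

All the listed values of $\nu$ are positive. In the fourth row, write $j=3^\kappa j'$ with $3\nmid j'$; then
\[
\nu=\tfrac32\big(9^\kappa-(\tfrac{j'}3)\big)\sum_{r\mid j'}(\tfrac{j'/r}3)\,r^2>0 .
\]
Integrality of the $a_k$ restricts $n$ as in the table. It also shows that $n$ and the exponents determine $\tau$, up to renumbering points with equal exponents and, for $m=4$, exchanging the values $1$ and $\infty$. Hence every admissible type is realized.

The fibres of $\F(\tau)\to M_{0,N}$ are finite, since there are finitely many sections of each height. So every family dominates $M_{0,N}$, and the families are the monodromy orbits on a general fibre.

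Attach to $f$ the class of $\psi^*(d\xi/\eta)$ in $H^1(\mathcal C,\mathbb C)$, taken up to $m$-th roots of unity. Its periods lie in a fixed lattice, so it is locally constant as $f$ varies. It determines $\psi$ up to translation by a fixed point of $\operatorname{Aut}E$. A nontrivial such translation exists only for $m=4$. It replaces $f-1$ by $1/(f-1)$, which changes the type. Thus the class and the type determine $f$.

The class lies in the first cohomology of the rank one local system with multipliers $e^{2\pi i\theta_i}$, or of its dual, according to convention. Let $W$ be the projective image of the pure braid group acting on this space. A scalar monodromy transformation is a root of unity in $\mathbb Q(e^{2\pi i/m})$, hence an $m$-th root of unity. So the monodromy on the functions factors through $W$, and the families are its orbits. The groups $W$ are determined in \cite{CM}. They are the dihedral group of order $4$, the tetrahedral group, the dihedral group of order $6$, and the projective images of the reflection groups $G_{25}$ and $G_{32}$.
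\end{proof}

\begin{remark}
In each row there are at least $\nu/|W|$ families of degree $n$, spread over at most six types. So the number of families of a single type is unbounded.
\end{remark}

\section{Monodromy of the Functions of Spherical $D$-Types}\label{sec:S}

For $H\subset SO(3)$, let $\tilde H$ be its preimage in $SU(2)$. Regard $p\in K^{-1}(k)$ as a line in $\mathbb C^2$, and let $\Gamma_p\in\tilde G$ have eigenvalue $e^{-\pi i/m_k}$ on $p$. The set $C_i=\{\Gamma_p^{e_i}:K(p)=k_i\}$ is a conjugacy class of $\tilde G$ with trace $2\cos\pi\theta_i$. An element of $C_i$ determines $p$.

A \emph{$\tau$-tuple} is a tuple $(M_1,\dots,M_N)$ such that
\begin{equation}\label{eq:product}
M_i\in C_i,\qquad M_1\cdots M_N=(-1)^{N+b}.
\end{equation}
Its \emph{group} is the subgroup of $G$ generated by the images of the $M_i$. For $f$ of type $\tau$, choose a standard system of paths from a base point to the $t_i$. Let $p_i$ be the limit of $\varphi$ along the $i$-th path, and put $M_i=\Gamma_{p_i}^{e_i}$.

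The next statement refines Klein's theorem. The splitting of a bundle at general $t$ that appears in its proof is a known phenomenon for isomonodromic deformations \cite{He}.

\begin{proposition}\label{prop:corr}
Let $\chi>0$, $N\ge3$, and let $\tau$ be admissible. The tuple of a function of type $\tau$ is a $\tau$-tuple with group $H$. The noncyclic families correspond bijectively to the pure braid orbits of conjugacy classes of $\tau$-tuples with noncyclic group. If $\tau$ is minimal and $t$ is general, each such conjugacy class comes from exactly one function with nonapparent points $t$.
\end{proposition}
\begin{proof}
Take all $t_i$ finite. Given $f$, let $P=\prod(x-x_0)^{\theta(x_0)-1}$, the product being over the finite apparent points. Put
\[
Y=\Big(\frac{P\prod(x-t_i)^{\theta_i-1}}{\varphi'}\Big)^{1/2}\binom{\varphi}{1}.
\]
Applying a unimodular matrix to $\varphi$ multiplies $Y$ by this matrix, up to sign. So near any point we may assume that $\varphi$ is finite. We find that $Y$ is locally holomorphic and nonzero away from the $t_i$ and $\infty$, and by \eqref{eq:master} the same holds for $x^{-n\chi/2}Y$ at $\infty$. Near $t_i$,
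\begin{equation}\label{eq:local}
Y=y_1v+(x-t_i)^{\theta_i}y_2v',\qquad v\in p_i,\quad v'\in p_i^\perp,
\end{equation}
with $y_1,y_2$ holomorphic and nonzero. Thus $Y$ has monodromy $e^{\pi i\theta_i}M_i$ at $t_i$. The product of these matrices is $e^{\pi in\chi}$, which gives \eqref{eq:product}.

Conversely, fix $t$ and a $\tau$-tuple with noncyclic group. Consider the multivalued holomorphic vectors $Y$ with monodromy $e^{\pi i\theta_i}M_i$, of the form \eqref{eq:local} with $y_1,y_2$ holomorphic, and with $x^{-n\chi/2}Y$ holomorphic at $\infty$. They are the sections of a rank two bundle $\E$ on $\PP$. Taking determinants gives
\[
\deg\E=n\chi-\sum\theta_i=b+2-N\ge-1 .
\]

Let $Y\ne0$ be a section. The map $[Y]$ to $\PP$ is nonconstant, because the group has no fixed point. So $f_Y=K\circ[Y]$ is a rational function, and its nonapparent points are the $t_i$. We have $\det(Y,Y')=P\prod(x-t_i)^{\theta_i-1}$, where $P$ is now a nonzero binary form of degree $b$. At $t_i$ the order of $P$ is $\ord y_1+\ord y_2$, and the exponent of $f_Y$ is $|\theta_i+\ord y_2-\ord y_1|$. At any other point the order of $P$ is $\theta(x)-1+2\ord Y$. Consequently:
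\begin{itemize}
\item $\deg f_Y\le n$, by \eqref{eq:master};
\item if the section $Y$ has $z$ zeros, then $f_Y$ has excess at most $b-2z$;
\item $f_Y$ has excess $b$ exactly when $Y$ has no zeros and all $P(t_i)\ne0$, and it then has type $\tau$ and the given tuple.
\end{itemize}
Up to scalars, only finitely many sections without zeros give the same function.

Let $\mathcal T\to M_{0,N}$ be the finite unramified covering whose fibre consists of the conjugacy classes of $\tau$-tuples with noncyclic group. Its components are the pure braid orbits. The points $p_i$ are locally constant on $\F(\tau)$. Hence the noncyclic functions form an open and closed subvariety, which has a morphism $\mu$ to $\mathcal T$.

If a fibre of $\mu$ is nonempty, then $\E$ is an extension of $\OO(\deg\E)$ by $\OO$. So $H^1(\E)=0$ and $h^0(\E)=b-N+4$. The fibre is the image of an open subset of $\mathbb PH^0(\E)$ under a map with finite fibres. It is therefore irreducible of dimension $b-N+3$. Families have dimension $b$, so each of them dominates a component of $\mathcal T$ and contains the general fibre over it. In particular, different families lie over different components.

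It remains to show that all fibres over a general $t$ are nonempty. Write $\E=\OO(\ell)\oplus\OO(\ell')$ with $\ell\ge\ell'$, so that $\ell\ge0$. A section of $\OO(\ell)$ gives a function of excess at most $b-2\ell$. By Proposition~\ref{prop:dim}(1) we have $b-2\ell\ge N-3$, that is, $\ell-\ell'\le1$. Hence a general section of $\E$ has no zeros, and the functions $f_Y$ form a set of dimension $b-N+3$. By Proposition~\ref{prop:dim}(1) with $r=b-1$, one of them has $b$ free critical values. It has excess $b$, so it lies in the fibre. For minimal $\tau$ we have $h^0(\E)=1$, and the function is unique.
\end{proof}

\begin{remark}
Adrianov and Kreines \cite[\S1.4]{AdK} conjecture that each of the planar passports
\[
(2^r,e_1\,|\,3^s,e_2\,|\,3^u,e_3),\qquad (2^r,e_1\,|\,3^s\,|\,3^u,e_2,e_3),\qquad 2\nmid e_1,\quad 3\nmid e_2e_3,
\]
has only one dessin. Here $G=A_4$, $N=3$ and $b=0$, and every $\tau$-tuple has group $A_4$. Two irreducible triples with the same traces and the same scalar product are conjugate in $SL_2(\mathbb C)$. The conjugating element normalizes $A_4$ and preserves the class of a $3$-cycle, so its image lies in $A_4$. The conjecture now follows from Proposition~\ref{prop:corr}.
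\end{remark}

\section{Classification of the Functions of Spherical $D$-Types}\label{sec:B}

A \emph{move} replaces adjacent entries $(x,y)$ of a tuple by $(xyx^{-1},x)$. Entries carry labels, which a move exchanges. Two tuples are \emph{equivalent} if they are related by moves, inverse moves and simultaneous conjugation. They are \emph{purely equivalent} if this can be done respecting the labels.

An entry can be \emph{carried} to any place without changing the others; it is conjugated on the way. It can also be brought there unchanged, at the cost of conjugating others. A \emph{twist} conjugates a block of consecutive entries by its product and is a pure braid. A block with product $1$ can be placed anywhere and conjugated by any other entry, with no further change.

A tuple in $\tilde H$ is \emph{generating} if its entries are noncentral, its product is $\pm1$, and its image generates $H$. Two such tuples are \emph{similar} if their products are equal and their corresponding entries are conjugate in $\tilde H$.

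\begin{proposition}\label{prop:dihedral}
If $H$ is dihedral of order $2m\ge4$, similar tuples are purely equivalent.
\end{proposition}
\begin{proof}
The elements of $\tilde H$ are $T_\beta=\operatorname{diag}(e^{\pi i\beta/m},e^{-\pi i\beta/m})$ and $S_\alpha=T_\alpha\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, with indices modulo $2m$. Their classes are given by $\pm\beta$ and by the parity of $\alpha$. Order the labels so that the first tuple is $(S_{\alpha_1},\dots,S_{\alpha_{2h}},T_{\beta_1},\dots,T_{\beta_l})$, and use primes for the second. Put
\[
d=\gcd(m,\beta_1,\dots,\beta_l),\qquad u_i=\alpha_i-\alpha_{i+1},\qquad u=(u_1,\dots,u_{2h-2}).
\]
The product relation gives $u_1+u_3+\dots+u_{2h-1}\equiv0\pmod d$. So generation means
\begin{equation}\label{eq:gen}
h\ge1\quad\text{and}\quad\gcd(u,d)=1 .
\end{equation}

Let $h\ge2$. The $i$-th move subtracts $u_i$ from $u_{i-1}$ and adds it to $u_{i+1}$. This is the standard symplectic representation of the braid group on $2h-1$ strands. By A'Campo's theorem \cite{AC}, the pure braid group maps onto the level two congruence subgroup of $Sp_{2h-2}(\Z)$. That subgroup is transitive on the primitive vectors with a given reduction modulo $2$.

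We have $u\equiv u'\pmod2$. If this reduction is nonzero, both vectors are congruent modulo $2d$ to primitive vectors. If it is zero, then $d$ is odd, and both are congruent modulo $2d$ to twice a primitive vector with odd coordinates. In either case we can achieve $u\equiv u'\pmod{2d}$. After a conjugation, $\alpha_i\equiv\alpha_i'\pmod{2d}$ for all $i<2h$. For $h=1$ the conjugation alone achieves this.

Carrying $T_\beta$ changes at most the sign of $\beta$. A twist sends $(T_\beta,S_\alpha)$ to $(T_{-\beta},S_{\alpha+2\beta})$. Using $S_{\alpha_{2h}}$ to adjust the sign first, we can add either of $\pm2\beta_j$ to any $\alpha_i$ with $i<2h$. In this way we match these $\alpha_i$, and then the signs of the $\beta_j$. The product determines the remaining entry.
\end{proof}

Now let $H$ be $A_4$, $S_4$ or $A_5$. A \emph{system} is a tuple of nontrivial elements that generate $H$ and have product $1$. If no entry is an involution, the \emph{sign} of the system is the product of the lifts with positive trace. The two lifts of an involution are conjugate in $\tilde H$. Hence $\tau$-tuples with group $G$ exist exactly when there is a system in $G$ with the corresponding classes and, if the sign is defined, with sign $\varepsilon$.

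\begin{proposition}\label{prop:systems}
Two systems of length $N\ge4$ with the same classes, and with the same sign if it is defined, are equivalent.
\end{proposition}
\begin{proof}
For $A_5$ this is the main theorem of \cite{JMS}. Let $H$ be $A_4$ or $S_4$, let $V$ be the normal four-group, and write $\bar g$ for the image of $g$ in $H/V$. We can put the labels in any order and make the images any generating tuple with product $1$ and the right classes. For $A_4$ this is clear. For $S_4$ it follows from Proposition~\ref{prop:dihedral} with $m=3$, by lifting to elements with even indices.

An \emph{anchor} is a $3$-cycle, or an adjacent pair of odd permutations with different images. There are four anchors with given classes and images. The group $V$ permutes them simply transitively, and their products are the four elements of a coset of $V$.

\smallskip
(a) \emph{Some entry $v$ lies in $V$.} Here the length may be arbitrary. Give both systems the same sequence of classes and images, ending in an anchor. Twist $v$ together with the anchor, and then apply the inverse twist to the anchor. This conjugates $v$ by a $3$-cycle and the anchor by an element of $V$. So we can give $v$ any nontrivial value at any place, changing only the anchor and no images.

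For $g\notin V$, the conjugates of $g$ in $gV$ form one $V$-orbit. Hence the moves $(v,g)\mapsto(vgv,v)$ match all entries outside $V$ and the anchor. We then match the entries in $V$ one at a time. The two anchors now have equal products, so they coincide.

\smallskip
From now on no entry lies in $V$.

(b) \emph{Either $H=A_4$ and both classes of $3$-cycles occur, or $H=S_4$ and $N\ge5$.} Choose a cycle type: that of $3$-cycles if there are at least two, and otherwise an odd type that occurs at least twice. A \emph{link} is an adjacent pair of this type, with product in $V\setminus\{1\}$, such that the images of the other entries generate $H/V$.

We first produce a link. By arranging the images we get a pair with all the required properties, except that it may have the form $(a,a^{-1})$.

Suppose that $a$ is a $3$-cycle. Some entry $g$ moves its fixed point; place the pair before $g$. After exchanging $a$ and $a^{-1}$ if necessary, $a^{-1}g$ lies in $V\setminus\{1\}$ or is a $4$-cycle. One or two twists conjugate $(a^{-1},g)$ by a nontrivial element of $V$. This changes $a^{-1}$ and gives a link.

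Suppose that $a$ is odd, and place the pair before another odd entry $g$. The other entries generate $S_4$, or a point stabilizer not containing $a$. Conjugating the pair by them, we achieve $\bar a=\bar g$ and $a\ne g$. If $g$ has the type of $a$, then $(a^{-1},g)$ is a link. Otherwise $a$ and $g$ do not commute, and a twist of $(a^{-1},g)$ turns the original pair into a link.

Replace the link by its product $v$ and apply (a). This reduces the two systems to $(L,X)$ and $(L',X)$, where $L$ and $L'$ are links with product $v$. There are two pairs of transpositions with product $v$, and a move exchanges them. There are two such pairs of $4$-cycles, each fixed by a move. There are eight such pairs of $3$-cycles, forming two orbits of length four. In the last two cases the lifts with positive trace multiply to a lift of $v$. Conjugation by a transposition commuting with $v$ changes the sign of this lift. So it exchanges the two orbits, and the sign distinguishes them.

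This finishes the proof unless $X$ contains a transposition $s$. In that case we may assume, by (a), that $s$ commutes with $v$. Bring $X$ to the form $(s,X')$, move it to $(sX's,s)$, and carry $s$ back. Since $s$ commutes with the product of $X'$, the result is $(s,sX's)$. So conjugation of $X$ by $s$ is achieved by moves. Combined with a simultaneous conjugation, it exchanges the two orbits of links.

\smallskip
(c) \emph{$H=A_4$ and all entries are conjugate.} Then $3\mid N$, so $N\ge6$ and two entries are equal. Replace them by their product. This reverses the sign and gives a system as in (b). The new entry is the only one in its class, and it determines the pair it came from.

\smallskip
(d) \emph{$H=S_4$ and $N=4$.} If all entries are odd, there are four tuples with product $1$ and the given classes and images. They are conjugate under $V$.

Otherwise, arrange the system as two $3$-cycles $c_1,c_2$ with $\bar c_1=\bar c_2$, followed by an anchor of two odd entries. The anchor is determined by its classes and product, up to twists. So there are at most two equivalence classes, according as $c_1=c_2$ or not. If the anchor consists of $4$-cycles, the two classes have opposite signs, because the lifted product $c_1c_2$ has trace $-1$ and $1$, respectively. If it consists of transpositions, the tuple with $c_1=c_2$ does not generate. In the mixed case put the transposition $s$ first. If $c_1=c_2$, then $c_2s$ is a $4$-cycle, and two twists of $(c_2,s)$ lead to $c_1\ne c_2$.
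\end{proof}

\begin{proposition}\label{prop:exist}
Let $\tau$ be admissible and $N\ge4$. A $\tau$-tuple with group $G$ exists if and only if $\tau$ is not exceptional. For minimal $\tau$, a $\tau$-tuple with noncyclic group exists if and only if $\tau$ is not listed in Theorem~\ref{thm:main}\textup{(4)}.
\end{proposition}
\begin{proof}
Let $\gamma_k$ be the image of $\Gamma_p$, $K(p)=k$, in the abelianization of $\tilde G$. Then $\gamma_k^{m_k}=-1$, and \eqref{eq:product} for $f=x$ gives $\gamma_0\gamma_1\gamma_\infty=-1$. By \eqref{eq:master},
\[
\prod_i\gamma_{k_i}^{e_i}=(-1)^{n+a_0+a_1+a_\infty}=(-1)^{N+b}.
\]
So \eqref{eq:product} always holds in the abelianization.

\smallskip
\emph{Dihedral group.} We need $h\ge1$. The two classes of elements $S_\alpha$ are cosets of the commutator subgroup. Hence all entries except $S_{\alpha_{2h}}$ can be chosen freely in their classes. For even $m$, the parity of $\alpha_i$ records whether $k_i$ is $0$ or $1$. For $h\ge2$ we may take $u_1=1$ if both parities occur, and $u_1=2$ otherwise. Now \eqref{eq:gen} gives the exceptional cases.

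For $m\ge3$ and $h\ge1$, this construction always gives a noncyclic group. If $h=0$, then $a_0=a_1=n/2$, so $b\ge N-2$ and $\tau$ is not minimal. For $m=2$ the same applies, by symmetry, to all exceptional types.

\smallskip
\emph{Groups $A_4$ and $S_4$.} The images can be chosen to generate $G/V$ with product $1$, except when all entries lie in $V$ (for $A_4$) or when $h=0$ or $(h,q)=(1,0)$ (for $S_4$). Given such images, choose the entries outside an anchor freely and complete the tuple by the anchor. In case (a) of the last proof this is a system. In cases (b) and (c), splitting an entry gives systems, of both signs when the sign is defined. The same holds in case (d) with two $3$-cycles, by the description there. With four odd entries the class in (d) is unique, and it generates if and only if a $4$-cycle occurs. For four $4$-cycles it is $(w,w^{-1},w',w'^{-1})$, with sign $+$. This gives the exceptional cases.

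We check them for noncyclic groups. If all entries lie in $V$, they can be chosen to generate $V$. Let $G=S_4$. If $(h,q)=(0,1)$, the product of the images cannot be $1$. If $h=0$ and $q\ge2$, we use a system in $A_4$. If $(h,q)=(1,0)$, take odd $g,g'$ with equal images and $v\in V$, $v\ne gg'$, not commuting with $g$; then complete the tuple in $V$. Four transpositions can generate $S_3$. Two noncommuting $4$-cycles generate $S_4$, so $(\frac14,\frac14,\frac14,\frac14)^-$ allows only cyclic groups.

\smallskip
\emph{Group $A_5$.} Denote the class of $\tilde G$ with trace $2\cos\alpha$ by the angle $\alpha$ in degrees. The spherical law of cosines, applied to the axes of the icosahedron, gives the following products of classes. A star marks a value that arises only from commuting pairs.
\[
\begin{array}{ll}
36\cdot36:\ 0^*,36,60,72^*&72\cdot72:\ 0^*,60,108,144^*\\
36\cdot60:\ 36,60,72,90&72\cdot60:\ 36,72,90,120\\
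36\cdot90:\ 60,72,90,108,120\quad&72\cdot90:\ 36,60,90,120,144\\
36\cdot72:\ 36^*,60,90,108^*&60\cdot60:\ 0^*,36,60,90,108,120^*
\end{array}
\]
The products $60\cdot90$ and $90\cdot90$ contain all noncentral classes. Thus every product contains $60$ or $120$, and every product except $36\cdot36$ and $72\cdot72$ contains $90$. A noncommuting triple in $A_5$ with product $1$ generates if it has an entry of order $5$ and at most one involution. We seek tuples with classes $180\delta_i$ and product $\varepsilon$.

Let $N=4$. Suppose that $90$ and some $\alpha\ne90$ occur. Merge the other two entries into a noncentral class different from $90$, $\alpha$ and $180-\alpha$. The table gives a generating triple, which we split again. If all four classes are $90$, the group is a quotient of a Euclidean $(2,2,2,2)$ group. It is therefore solvable, and it can be noncyclic.

Suppose that $90$ does not occur. Unless three classes are $36$, three are $72$, or all are $60$, the entries split into a pair of different classes and a pair whose product contains $90$. Merging both pairs into $90$ gives generating tuples of both signs.

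For $(60,60,60,60)^+$, merge both pairs into $36$. For $(60,60,60,60)^-$, the two pairs have products $90,90$ or $60,120$. In the first case both pairs generate the unique $A_4$ containing the resulting involution. In the second case one pair generates an $A_4$ containing the other. Such tuples exist, and their group is $A_4$.

For $(36,36,36,\alpha)^+$, merge both pairs into $60$. For the sign $-$, the table leaves only $\alpha=72$ with products $72^*$ and $108^*$, and the group is cyclic. The outer automorphism of $\tilde G$ exchanges $36\leftrightarrow108$ and $72\leftrightarrow144$. It settles the case of three classes $72$.

Let $N=5$. Unless all classes are $36$ or all are $72$, one merging gives four classes of which some, but not all, are $90$. For five classes $36$ and sign $+$, merge a pair into $36$. For sign $-$, the products $0$, $36$ and $60$ of a pair are impossible by the table and the case $N=4$, and $72^*$ gives a cyclic group. Five classes $72$ follow by the outer automorphism. For $N\ge6$, merge a pair into $60$ or $120$ and use induction.
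\end{proof}

\begin{proposition}\label{prop:pure}
For every finite noncyclic $H\subset SO(3)$, similar tuples in $\tilde H$ of length $N\ge4$ are purely equivalent.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:dihedral} we may assume that $H$ is $A_4$, $S_4$ or $A_5$. The two systems in $H$ are equivalent by Proposition~\ref{prop:systems}. We must correct the labels and then the lifts.

\smallskip
\emph{Labels.} Call a pair $(x,y)$ of conjugate elements \emph{reversible} if an odd number of moves returns it to itself. This holds for equal elements and for involutions whose product has odd order. It holds for $3$-cycles conjugate in a subgroup $A_4$ and for noncommuting $4$-cycles, since then $xyx=yxy$. It also holds if $x,y$ generate $A_5$. Indeed, comparison of traces shows that the move is conjugation by some $w\in PGL_2(\mathbb C)$. This $w$ normalizes $A_5$ and so lies in it. Since $w^2=xy\ne1$, it has odd order.

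It suffices to bring any two conjugate entries $x,y$ of a system to a reversible position, for then their labels can be exchanged with no other change. Make them adjacent. Let $g$ be another entry, or the product of two others. Bring it next to $y$ and twist. This replaces $y$ by $u^jyu^{-j}$, where $u=yg$ and $j$ is arbitrary. In particular, $y$ can be replaced by $g^{-1}yg$. Suppose that $(x,y)$ is not reversible.
\begin{itemize}
\item If $H\ne A_5$ and $x,y\in V$, take $g$ of order $3$ and reach $y=x$.
\item For transpositions, $4$-cycles and $5$-cycles, $x$ has only one nonreversible partner, which commutes with $x$. Take $g$ not commuting with $y$.
\item For $3$-cycles in $S_4$, take $g$ odd.
\item For involutions in $A_5$, take $g$ not normalizing $\langle x,y\rangle$.
\end{itemize}

There remain $3$-cycles in $A_5$. Suppose that no reversible position can be reached. We can achieve $y\ne x^{-1}$ and then rename the letters so that $x=(123)$ and $y=(124)$. The nonreversible partners of $x$ are
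\[
(132),\ (124),\ (234),\ (314);\qquad (125),\ (235),\ (315).
\]
The first four are conjugate in the stabilizer of $5$, and the last three in the stabilizer of $4$. A $3$-cycle generates its own centralizer.

Let $g$ be an entry that moves $5$. All nontrivial powers of $u=yg$ move $5$, so they conjugate $y$ to distinct members of the last three. Thus $u$ does not have order $5$. If it had order $3$, it would conjugate one of the last three to another. It would then fix $4$, and so would $y$, which is false. So $u$ is an involution, and inspection gives $u=(15)(34)$ or $(25)(34)$. Composing from right to left, we get $g=(15432)$ or $(14325)$.

These two $5$-cycles are not conjugate in $A_5$. The same conclusion applies after $g$ is carried past its neighbours among the entries other than $x,y$. Hence $g$ commutes with all these entries. It then commutes with their product, the involution $xy$, which is impossible.

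\smallskip
\emph{Lifts.} The two tuples now differ only by an even number of sign changes at involutions. Sign changes commute with pure braids. We have also shown that all systems with the given classes, one of which consists of involutions, are purely equivalent. So it suffices to realize the sign change at two given labels for one convenient system.

If the two involutions are adjacent, distinct and commute, their lifts anticommute, and a twist changes both signs.

Let $H\ne A_5$. If some entry lies in $V$, part (a) of the proof of Proposition~\ref{prop:systems} puts it in this position with any other involution. These sign changes generate all the even ones. If no entry lies in $V$, we begin the system with $(12),(34)$. When the other classes include a $3$-cycle or four odd entries, their images can be chosen with product $1$ and with an anchor, and the system can be completed. If they are a transposition and a $4$-cycle, take $(13),(1234)$. Four transpositions form no system. Only the case of two further $4$-cycles is left.

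Let $H=A_5$. Merge the two involutions into one, find a tuple with the resulting classes, and split the involution into the other two of its four-group. For $N\ge5$ we use Proposition~\ref{prop:exist}, whose proof applies to any list of classes. For five involutions we use instead four involutions generating a dihedral group of order $10$. For $N=4$ the table of products gives a triple whose group has order divisible by $5$ or is $S_3$, and the splitting then generates $A_5$. This fails only if the other two entries lie in one class of order $3$ or $5$.

In all the remaining cases take the tuple $(M,M,U,U^{-1})$. Here $U$ lifts an element of order $3$, $4$ or $5$, and $M$ is the unit pure quaternion at an edge midpoint nearest to the axis of $U$. This tuple generates. A move of $(M,M)$ exchanges the two labels and changes nothing else. On the other hand, an inverse twist replaces the second entry by $M'=U^{-1}MU$. The angle between $M$ and $M'$ is $\pi/3$ or $\pi/5$, and a move rotates the pair $(M,M')$ in its plane through this angle. So three or five moves exchange the labels and change both signs. Combining the two operations gives the required sign change.
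\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)--(4)}]
The $H$-orbit of $p_i=\varphi(t_i)$ and the $\tilde H$-class of $M_i$ determine each other. The group and these classes are preserved by pure braids. So Propositions~\ref{prop:corr} and~\ref{prop:pure} give the criterion in (3). The composition of $\varphi$ with $\PP\to\PP/H$ is a primitive function for the group $H$, with the same exponents, and the orbits of the $p_i$ specify its type. This gives the rest of (3).

For $H=G$ the orbits are determined by $\tau$, so there is at most one primitive family. Propositions~\ref{prop:corr} and~\ref{prop:exist} now give (2).

For a cyclic function, the form $d\varphi/\varphi$ in \eqref{eq:cyclic} has at least $N$ poles. It therefore has at least $N-2$ zeros, and $b\ge N-2$. So minimal types have no cyclic functions, and (4) follows from the same two propositions.
\end{proof}

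\begin{remark}
By Theorem~\ref{thm:main}(4), there are no functions with one free simple critical value and $R$-type
\[
(2^6\,|\,3^4\,|\,4,3,3,1,1),\qquad (2^6\,|\,3^4\,|\,5,2,2,2,1),\qquad\text{or}\qquad (2^{21}\,|\,3^{14}\,|\,5^6,3^4).
\]
The first two agree with Persson's list of rational elliptic surfaces \cite{Pe}. Each begins an infinite series of such $R$-types, since adding $2m_{k_1}$ to $e_1$ and $|G|$ to $n$ preserves $b$ and the symbol. The first row of \eqref{eq:eight} and the symbol $(\frac14,\frac14,\frac14,\frac14)^-$ reflect the known angle inequality for spherical cone metrics \cite{MP}. The second row of \eqref{eq:eight} is the Galois conjugate of the first.
\end{remark}

\begin{remark}
For $N=4$ there are $50$ icosahedral symbols, of which $8$ are exceptional. The other $42$, together with the ten icosahedral triples of Schwarz's list, agree with Boalch's count of $52$ solutions \cite{B1}.
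\end{remark}

\end{document}
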